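\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathrm E}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Row}{\mathrm{Row}}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}

\title[Banach rigidity for universal lattices]
{A short proof of Banach rigidity for universal lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mimura proved that for $n\ge4$ and $1<p<\infty$ the group
$\SL_n(\Z[x_1,\dots,x_k])$, its finite index subgroups and its quotients have
the fixed point property on the Schatten class $C_p$, and that their
quasi-cocycles into $C_p$ are bounded modulo invariant vectors. We give a short,
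self-contained proof. It does not use property~(T), spectral measures, Mazur maps
or the structure of the isometries of $C_p$. It works for every $n\ge3$ and every
uniformly convex Banach space.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $A=\Z[x_1,\dots,x_k]$ and $n\ge3$. Groups are discrete, and Banach
spaces are regarded as real. For a commutative unital ring $R$, let $\E_n(R)$ be
the group generated by the elementary matrices $e_{ij}(r)$, where $i\ne j$ and
$r\in R$. With $[g,h]=ghg^{-1}h^{-1}$, we have
\begin{equation}\label{eq:rel}
e_{ij}(r)e_{ij}(s)=e_{ij}(r+s),\qquad
[e_{ij}(r),e_{jl}(s)]=e_{il}(rs)\quad(i,j,l\text{ distinct}).
\end{equation}
Let $\pi$ be a linear isometric representation of a group $\Gamma$ on a Banach
space $B$. A \emph{quasi-cocycle} is a map $b\colon\Gamma\to B$ with finite
\emph{defect}
\[
\Delta=\sup_{g,h\in\Gamma}\|b(gh)-b(g)-\pi(g)b(h)\|.
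\]
Affine isometric actions $g\xi=\pi(g)\xi+b(g)$ are the case $\Delta=0$.

\begin{theorem}\label{thm:main}
Let $n\ge3$, let $\Gamma$ be a quotient of a finite index subgroup of $\E_n(A)$,
and let $B$ be a uniformly convex Banach space.
\begin{itemize}
\item[(a)] Every affine isometric action of $\Gamma$ on $B$ has a fixed point.
\item[(b)] If a linear isometric representation of $\Gamma$ on $B$ has no nonzero
invariant vector, then all its quasi-cocycles are bounded.
\end{itemize}
\end{theorem}

This contains the whole of Mimura's theorem. To state it, recall that an isometric
representation of $\Gamma$ on $C_p$ splits canonically into closed invariant
subspaces $C_p^\Gamma\oplus C_p'$, where $C_p^\Gamma$ is the space of invariant
vectors \cite{BFGM}. Property $(\mathrm{FF}_{\mathcal C_p})/\mathrm T$ says that
the $C_p'$-component of every quasi-cocycle is bounded. Property
$(\mathrm F_{\mathcal C_p})$ is statement (a) for $B=C_p$.

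\begin{corollary}[{Mimura \cite[Theorem 1.4]{M13}}]\label{cor:M}
Let $n\ge4$ and $1<p<\infty$. Then $\SL_n(A)$, its finite index subgroups and their
quotients have properties $(\mathrm F_{\mathcal C_p})$ and
$(\mathrm{FF}_{\mathcal C_p})/\mathrm T$.
\end{corollary}

\begin{proof}
For $n\ge3$ we have $\SL_n(A)=\E_n(A)$ \cite{Su}, and $C_p$ is uniformly convex
\cite{McC}. Apply (a) to $C_p$ and (b) to its closed subspace $C_p'$.
\end{proof}

\subsection*{Previous proofs}
The proof in \cite{M13} uses Shalom's relative property (T) theorem \cite{Sh99},
the Shalom--Vaserstein theorem that $\SL_n(A)$ has property (T) \cite{Sh06,V},
Vaserstein's bounded generation \cite{V}, and the criteria of \cite{M11}. It also
uses Puschnigg's theorem on the noncommutative Mazur map and the structure theorems
of Arazy, Yeadon and St{\o}rmer.

Parts of this have since been streamlined. Mimura found a simpler proof of property
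(T) \cite{M15,M16}. Olivier \cite{Ol} transferred property (T) to all noncommutative
$L^p$-spaces. In the Hilbert case, Mimura \cite{M18} replaced Vaserstein's theorem
in the last step by an elementary identity of Suslin. With all these improvements,
the shortest proof of Corollary~\ref{cor:M} that I can assemble from the literature
has five stages, before passing to subgroups:
\begin{itemize}
\item[(i)] prove relative property (T) for $(\E_2(A)\ltimes A^2,A^2)$ by spectral
measures;
\item[(ii)] upgrade it to property (T) for $\E_n(A)$ by two ultraproduct arguments;
\item[(iii)] transfer both properties to $C_p$, using the uniform continuity of the
noncommutative Mazur map and the classification of isometries;
\item[(iv)] deduce, for $n\ge4$, that quasi-cocycles are bounded on elementary
matrices;
\item[(v)] pass from elementary matrices to the whole group.
\end{itemize}

There is a second route to the fixed point statement. Oppenheim \cite{Op2} proved
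that $\E_n(A)$, $n\ge3$, has the fixed point property on all uniformly convex
spaces, so part (a) is known; see also \cite{Op1,dLdlS} for higher rank lattices.
He first constructs fixed points of root subgroups, as limits of finitely supported
averages. This requires quantitative estimates in the Heisenberg group over $A$ and
word length estimates. He then applies a separate synthesis theorem. His theorem
concerns genuine actions and does not include (b).

\subsection*{What is new}
We replace stages (i)--(iv) by one statement, proved from scratch: a point whose
displacement is large compared with the defect can be moved a proportional distance
so that its displacement is halved (Lemma~\ref{lem:half}). Fixed points, a spectral
gap and boundedness on elementary matrices each follow in a few lines.

The main idea is to pass to sequences in the ring as well as in the space. In the
limit, quasi-cocycles become cocycles, and finite boxes of polynomials become
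additive subgroups indexed by a real parameter. Averages are then exact
projections, and the Heisenberg estimates reduce to the identity \eqref{eq:heis}.
No relative property (T) or relative fixed point theorem has to be proved first.

As a by-product we obtain (b) for all uniformly convex spaces and for $n=3$. I have
not found it in the literature in this generality; for Hilbert spaces it is in
\cite{M11,M18}. The proof gives no explicit constants.

\subsection*{Borrowed ideas and standard facts}
The repeated use of uniform convexity in a Heisenberg group, in Step~1 below, comes
from Lafforgue \cite{La}, Oppenheim \cite{Op1} and de Laat--de la Salle
\cite{dLdlS}. Steps~3 and~4 are an asymptotic form of Shalom's parallelogram
argument \cite{Sh06} and of Mimura's self-improvement argument \cite{M15,M16}.
Rescaled limits of actions are a standard device \cite{Gr}. For stage (v) we follow
\cite{M18}. Everything we need from these sources is proved here.

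The proof of Theorem~\ref{thm:main} assumes only the following textbook facts.
Abelian groups have invariant means. A uniformly convex space is reflexive, and its
ultrapowers and the $\ell^2$-sums of finitely many copies of it are uniformly convex.

\section{Almost fixed points over filtered rings}

We say that a set $H$ of isometries \emph{moves $\xi$ by at most $c$} if
$\|h\xi-\xi\|\le c$ for all $h\in H$. We will often use that $\|h\xi-\xi\|$ is
subadditive in $h$ and is unchanged when $h$ is inverted.

\subsection*{Averages}
Let an abelian group $H$ act by affine isometries on a reflexive space, with bounded
orbits and linear part $\pi$. Fix an invariant mean on $H$. Let $P_H\xi$ and $Q_Hv$
be the weak means of $h\mapsto h\xi$ and of $h\mapsto\pi(h)v$. Then $Q_H$ is a
linear contraction and
\[
P_H\xi-P_H\eta=Q_H(\xi-\eta).
\]
The following facts, and their analogues for $Q_H$, are immediate from the definition.
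\begin{itemize}
\item $P_H\xi$ is fixed by $H$ and lies in the closed convex hull of $H\xi$. In
particular, $\|P_H\xi-\xi\|\le\sup_{h\in H}\|h\xi-\xi\|$.
\item $P_Hh=P_H$ for $h\in H$. Hence $P_HP_{H'}=P_H$ if $H'\le H$.
\item $P_H$ commutes with every continuous affine map that commutes with all
elements of $H$. Hence $P_HP_{H'}=P_{H'}P_H$ if $H$ and $H'$ commute elementwise.
\end{itemize}

\subsection*{Filtered rings}
In this paper a \emph{filtered ring} is a commutative unital ring
$R=\bigcup_{a>0}R_a$, where $a$ is real and each $R_a$ is an additive subgroup
containing $1$, such that for some integer $K$ and all $a,c>0$:
\begin{itemize}
\item[(F1)] $R_aR_c\subseteq R_{a+c}$;
\item[(F2)] every element of $R_{a+c}$ is a sum of $K$ products $rs$ with
$r\in R_a$ and $s\in R_c$.
\end{itemize}
By (F1), the $R_a$ increase with $a$. Put $U_{ij}(a)=e_{ij}(R_a)$. For an affine
isometric action of $\E_n(R)$, put
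\[
d_a(\xi)=\sup\{\|h\xi-\xi\| : h\in U_{ij}(a),\ i\ne j\}.
\]

\begin{proposition}\label{prop}
Let $R$ be a filtered ring, and let $\E_n(R)$ act by affine isometries on a
uniformly convex Banach space. If $d_a(0)<\infty$ for some $a$, then
$\inf_\xi d_1(\xi)=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:rel} and (F2), $d_{2a}\le4Kd_a$. So every $U_{ij}(a)$ has bounded
orbits, and we may average over it.

Let $X$ and $Z$ be two of the families $U_{ij}(\cdot)$, at distinct positions in the
same row or in the same column. There is a third family $Y$ such that $(X,Y,Z)$ has
the form $(U_{ij},U_{jl},U_{il})$ or $(U_{jl},U_{ij},U_{il})$. Then $Z$ commutes with
$X$ and $Y$. The commutators $[x,y]$ with $x\in X(a)$ and $y\in Y(c)$ lie in
$Z(a+c)$, and every element of $Z(a+c)$ is a product of $K$ of them.

\medskip
\noindent\textbf{Step 1.} \emph{If $\xi$ is fixed by $Y(1)$ and $Z(1)$, then for
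every integer $a\ge2$,}
\begin{equation}\label{eq:heis}
P_{X(a)}\xi=P_{X(a)}P_{Z(a)}\xi.
\end{equation}

By uniform convexity there is $q\in(0,1)$ such that
\begin{equation}\label{eq:uc}
\|w'\|=\|w\|\ \text{ and }\ \|w'-w\|\ge\frac{\|w\|}{4K}
\quad\Longrightarrow\quad \Big\|\frac{w+w'}2\Big\|\le q\|w\|.
\end{equation}
Let $m\ge2$ be an integer, let $\eps=1/m$, and let $1\le t\le a-\eps$. Put
\[
v_t=P_{Z(t)}\xi-P_{Z(t+\eps)}\xi,\qquad w_s=Q_{X(s)}v_t\quad(s>0).
\]
Then $\|v_t\|\le2d_a(\xi)$, the vector $v_t$ is invariant under $\pi(Y(1))$ and
$\pi(Z(t))$, and $Q_{Z(t+\eps)}v_t=0$. We claim that
\begin{equation}\label{eq:decay}
\|w_{s+\eps}\|\le q\|w_s\|\qquad\text{for }t-1<s<t.
\end{equation}

If $x\in X(s)$ and $y\in Y(t-s)$, then $yx\in xyZ(t)$, so
$\pi(y)\pi(x)v_t=\pi(x)v_t$. Averaging over $x$ shows that $w_s$ is invariant under
$\pi(Y(t-s))$. On the other hand, $Q_{Z(t+\eps)}w_s=0$, and every element of
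$Z(t+\eps)$ is a product of $K$ commutators of elements of $X(s+\eps)$ with elements
of $Y(t-s)$. Therefore
\[
\|w_s\|\le\sup_{z\in Z(t+\eps)}\|\pi(z)w_s-w_s\|
\le2K\sup_{x\in X(s+\eps)}\|\pi(x)w_s-w_s\|.
\]
So \eqref{eq:uc} applies to $w_s$ and $\pi(x)w_s$ for some $x\in X(s+\eps)$. The
contraction $Q_{X(s+\eps)}$ sends their midpoint to $w_{s+\eps}$. This proves
\eqref{eq:decay}.

Apply \eqref{eq:decay} for $s=t-1+\eps,\,t-1+2\eps,\dots,t-\eps$. This gives
\[
\|Q_{X(a)}v_t\|=\|Q_{X(a)}w_t\|\le\|w_t\|\le2q^{m-1}d_a(\xi).
\]
The sum of the $v_t$ over $t=1,1+\eps,\dots,a-\eps$ is $\xi-P_{Z(a)}\xi$. Hence the
two sides of \eqref{eq:heis} are at distance at most $2am\,q^{m-1}d_a(\xi)$. Now let
$m\to\infty$.

\medskip
\noindent\textbf{Step 2.} \emph{Let $d=d_1(0)$. For every $a$ there is a point
$\zeta$ with $d_a(\zeta)\le48d$.}

We may assume that $a\ge2$ is an integer. The point $\xi=P_{Y(1)}P_{Z(1)}0$ has norm
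at most $2d$, and Step~1 applies to it. Since averages are $1$-Lipschitz,
\[
\|P_{X(a)}0-P_{X(a)}P_{Z(a)}0\|\le4d.
\]
The same holds with $X$ and $Z$ exchanged, using a different $Y$. As $P_{X(a)}$ and
$P_{Z(a)}$ commute, we get $\|P_{X(a)}0-P_{Z(a)}0\|\le8d$.

Since $n\ge3$, any two off-diagonal positions are joined by at most three moves
between off-diagonal positions in a common row or column. So $\zeta=P_{U_{12}(a)}0$
lies within $24d$ of a fixed point of each $U_{ij}(a)$, and $d_a(\zeta)\le48d$.

\medskip
For the last two steps, consider the abelian groups
\[
\Col_i(a)=\prod_{j\ne i}U_{ji}(a),\qquad \Row_i(a)=\prod_{j\ne i}U_{ij}(a).
\]
Call $(\xi,\eta)$ an \emph{$(i,a)$-pair} if $\Col_i(a)$ fixes $\xi$ and $\Row_i(a)$
fixes $\eta$. Its \emph{length} is $\|\xi-\eta\|$. Let $D(a)$ be the infimum of the
lengths of $(i,a)$-pairs. It does not depend on $i$, as one sees by conjugating by
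the signed permutation matrices $e_{ij}(1)e_{ji}(-1)e_{ij}(1)$. It is nondecreasing
in $a$. Averaging the point $\zeta$ of Step~2 over $\Col_i(a)$ and over $\Row_i(a)$
shows that $D(a)\le96(n-1)d$. So $D(a)$ has a finite limit $D$ as $a\to\infty$.

\medskip
\noindent\textbf{Step 3.} \emph{Let $(\xi_a,\eta_a)$ be $(i,2a)$-pairs whose lengths
tend to $D$ as $a\to\infty$. If $i,j,l$ are distinct, then $U_{jl}(a)$ moves $\xi_a$
and $\eta_a$ by $o(1)$.}

Let $h=e_{jl}(r)$ with $r\in R_a$. By (F1),
\[
h^{-1}\Col_i(a)h\subseteq\Col_i(2a),\qquad h^{-1}\Row_i(a)h\subseteq\Row_i(2a).
\]
So $(h\xi_a,h\eta_a)$ is an $(i,a)$-pair, and so is its midpoint with
$(\xi_a,\eta_a)$. Thus the vectors $\xi_a-\eta_a$ and $h\xi_a-h\eta_a$ have the same
norm $D+o(1)$, and their midpoint has norm at least $D(a)=D-o(1)$. By uniform
convexity (or trivially, if $D=0$), they are at distance at most $\eps_a$, where
$\eps_a\to0$ does not depend on $h$. In other words, the vectors
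\[
u=h\xi_a-\xi_a,\qquad u'=h\eta_a-\eta_a
\]
satisfy $\|u-u'\|\le\eps_a$.

Now $\pi(\Col_i(a))$ fixes $u$. Also $\pi(\Row_i(a))$ fixes $u'$, so it moves $u$ by
at most $2\eps_a$. For every integer $s$ we have $h^s=[e_{ji}(sr),e_{il}(1)]$, and
hence $\|\pi(h^s)u-u\|\le4\eps_a$. Therefore
\[
\frac{h^m\xi_a-\xi_a}{m}=\frac1m\sum_{s=0}^{m-1}\pi(h^s)u
\]
lies within $4\eps_a$ of $u$. The left side tends to $0$ as $m\to\infty$, because
$U_{jl}(a)$ has bounded orbits. So $\|u\|\le4\eps_a$ and $\|u'\|\le5\eps_a$.

\medskip
\noindent\textbf{Step 4.} \emph{Conclusion.}

Choose $(1,4a)$-pairs $(\xi_a,\eta_a)$ whose lengths tend to $D$. By Step~3, the
groups $U_{jl}(2a)$ with $j,l\ne1$ move both points by $o(1)$. Moreover, the groups
$U_{j1}(2a)$ fix $\xi_a$ and the groups $U_{1l}(2a)$ fix $\eta_a$. So for
$i\in\{2,3\}$, the group $\Row_i(2a)$ moves $\xi_a$ by $o(1)$, and $\Col_i(2a)$ moves
$\eta_a$ by $o(1)$. Hence
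\[
\big(P_{\Col_i(2a)}\eta_a,\ P_{\Row_i(2a)}\xi_a\big)
\]
is an $(i,2a)$-pair within $o(1)$ of $(\eta_a,\xi_a)$, and its length tends to $D$.
Step~3, applied to this pair, shows that $U_{1l}(a)$ moves $\xi_a$ by $o(1)$ for
$l\ne1,i$. The two choices of $i$ cover all $l\ne1$. We have now treated every
position, so $d_a(\xi_a)\to0$. In particular $d_1(\xi_a)\to0$.
\end{proof}

\section{Halving the displacement}

For $f\in A$, let $|f|$ be the least integer $N\ge0$ such that $f$ has degree at most
$N$ in each variable and coefficients of absolute value at most $2^N$.

\begin{lemma}\label{lem:ring}
Let $N_m$ be positive integers tending to infinity. The sets
\[
R_a=\big\{(f_m)\in A^{\N} : \limsup_m|f_m|/N_m\le a\big\}\qquad(a>0)
\]
make their union $R$ a filtered ring, with $K=2^{k+1}$.
\end{lemma}

\begin{proof}
We have $|1|=0$ and $|f\pm g|\le\max(|f|,|g|)+1$. Since $f$ has at most $(|f|+1)^k$
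monomials, we also have $|fg|\le|f|+|g|+k\log_2(|f|+1)+1$. So the $R_a$ are additive
subgroups containing $1$, and (F1) holds.

Suppose that $|f|\le L+L'$ for integers $0\le L\le L'$. Write $x_0=2$, and divide
with remainder successively by $x_0^L$ (coefficientwise), $x_1^L,\dots,x_k^L$. This
gives
\[
f=\sum_{J\subseteq\{0,\dots,k\}}f_J\prod_{i\in J}x_i^L,
\qquad |f_J|\le L',\qquad \Big|\prod_{i\in J}x_i^L\Big|\le L.
\]
To prove (F2) we may assume $c\le a$. Given $(f_m)\in R_{a+c}$, apply this expansion
to $f_m$ with $L=\lfloor cN_m\rfloor$ and $L'=\max(L,|f_m|-L)$. For each $J$, the two
resulting sequences of factors lie in $R_a$ and $R_c$ respectively.
\end{proof}

Let $G=\E_n(A)$ and $S_N=\{e_{ij}(f): i\ne j,\ |f|\le N\}$. For $N\ge1$, the finite
set $S_N$ generates $G$, by \eqref{eq:rel}. Given a linear isometric representation
$\pi$ of $G$ and a quasi-cocycle $b$, put
\[
\delta_N(\xi)=\max_{s\in S_N}\|\pi(s)\xi+b(s)-\xi\|.
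\]

\begin{lemma}\label{lem:half}
Let $B$ be a uniformly convex Banach space. There is an integer $M\ge1$ such that the
following holds for every $(\pi,b)$ on $B$, with defect $\Delta$, and every $N\ge M$.
If $\delta_N(\xi)>M\Delta$, then there is $\eta\in B$ with
\[
\|\eta-\xi\|\le M\delta_N(\xi)\qquad\text{and}\qquad
\delta_N(\eta)\le\tfrac12\delta_N(\xi).
\]
\end{lemma}

\begin{proof}
Suppose not, and for each $m\ge1$ take a counterexample $(\pi_m,b_m,N_m,\xi_m)$ to
the choice $M=m$. Moving the origin to $\xi_m$ does not change the defect. After
doing so and rescaling, we have $N_m\ge m$, the defect of $b_m$ is less than $1/m$,
and in the $m$-th example
\begin{equation}\label{eq:bad}
\delta_{N_m}(0)=1,\qquad \delta_{N_m}(\eta)>\tfrac12\ \text{ whenever }\|\eta\|\le m.
\end{equation}

Let $\omega$ be a nonprincipal ultrafilter on $\N$. The ultrapower $B_\omega$ is the
space of bounded sequences in $B$ with the seminorm $\lim_\omega\|\eta_m\|$, modulo
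its null space. It is a uniformly convex Banach space. The sequences
$(g_m)\in G^{\N}$ with $\sup_m\|b_m(g_m)\|<\infty$ form a group $\mathcal G$. Since
the defects tend to $0$, the formula
\[
(g_m)\,[\eta_m]=[\pi_m(g_m)\eta_m+b_m(g_m)]
\]
defines a genuine affine isometric action of $\mathcal G$ on $B_\omega$.

Let $R$ be the filtered ring of Lemma~\ref{lem:ring}, and regard matrices over $R$ as
sequences of matrices over $A$. If $(f_m)\in R_{1/2}$, then $e_{ij}(f_m)\in S_{N_m}$
for all large $m$. By \eqref{eq:bad}, the groups $U_{ij}(1/2)$ therefore lie in
$\mathcal G$ and move $0$ by at most $1$. They generate $\E_n(R)$, by \eqref{eq:rel}
and (F2). So $\E_n(R)$ acts on $B_\omega$ with $d_{1/2}(0)\le1$.

Let $\eta=[\eta_m]$ be any point of $B_\omega$. By \eqref{eq:bad}, for all large $m$
there is $s_m\in S_{N_m}$ with $\|\pi_m(s_m)\eta_m+b_m(s_m)-\eta_m\|>1/2$. The
position $(i,j)$ of $s_m$ is constant on a set belonging to $\omega$. Put $s_m=1$
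outside that set. Then $(s_m)\in U_{ij}(1)$, so $d_1(\eta)\ge1/2$. This contradicts
Proposition~\ref{prop}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We need one matrix identity, due to Suslin \cite{Su}.

\begin{lemma}\label{lem:suslin}
Every conjugate in $G$ of an elementary matrix is a product of
$5(n-1)\binom n2$ elementary matrices.
\end{lemma}

\begin{proof}
Let $\ee_1,\dots,\ee_n$ be the standard column vectors. We have
$g^{-1}e_{ij}(f)g=1+vw$, with $v=g^{-1}\ee_i$ and $w=f\ee_j^Tg$. Here $wv=0$, and the
row $u=\ee_i^Tg$ satisfies $uv=1$. For $\alpha<\beta$ put
\[
w^{\alpha\beta}=(w_\alpha u_\beta-w_\beta u_\alpha)
(v_\beta\ee_\alpha^T-v_\alpha\ee_\beta^T).
\]
Then $w^{\alpha\beta}v=0$ and $\sum_{\alpha<\beta}w^{\alpha\beta}=(uv)w-(wv)u=w$.
Hence $1+vw=\prod_{\alpha<\beta}(1+vw^{\alpha\beta})$.

Fix $w'=w^{\alpha\beta}$, choose $l\ne\alpha,\beta$, and put $v'=v-v_l\ee_l$. Since
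$w'\ee_l$, $\ee_l^Tv'$ and $w'v'$ all vanish,
\[
1+vw'=[\,1+v'\ee_l^T,\ 1+\ee_lw'\,]\,(1+v_l\ee_lw').
\]
Each of the five factors on the right differs from the identity only in the
off-diagonal entries of one row or one column. So each is a product of $n-1$
elementary matrices.
\end{proof}

We first treat $\Gamma=G$. Let $M$ be given by Lemma~\ref{lem:half}.

\subsection*{Part (a) for $G$}
Here $\Delta=0$. Start at any point $\xi$ and apply Lemma~\ref{lem:half} repeatedly
with $N=M$, stopping if $\delta_M$ vanishes. The successive steps have lengths at
most $2^{-j}M\delta_M(\xi)$, for $j=0,1,2,\dots$. So the points converge to a zero of
$\delta_M$. This is a $G$-fixed point, and it lies within $2M\delta_M(\xi)$ of $\xi$.

\subsection*{Part (b) for $G$}
Apply the previous paragraph to the linear action $\pi$, whose only fixed point is
$0$. It gives
\begin{equation}\label{eq:gap}
\|v\|\le2M\max_{s\in S_M}\|\pi(s)v-v\|\qquad(v\in B).
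\end{equation}
Let $b$ be a quasi-cocycle with defect $\Delta$. For each $N\ge M$, finitely many
applications of Lemma~\ref{lem:half} give a point $\xi_N$ with
\begin{equation}\label{eq:centre}
\|\pi(s)\xi_N-\xi_N+b(s)\|\le M\Delta+1\qquad(s\in S_N).
\end{equation}
Taking $s\in S_M$ and using \eqref{eq:gap}, we see that $\|\xi_N\|$ is bounded
independently of $N$. Then \eqref{eq:centre} bounds $b$ on $S_N$ independently of
$N$. Thus $b$ is bounded on the set of all elementary matrices. By
Lemma~\ref{lem:suslin} and the inequality $\|b(gh)\|\le\|b(g)\|+\|b(h)\|+\Delta$, it
is bounded on the set of all their conjugates, say by $C$.

For $g\in G$ and $s\in S_M$, expand $b$ on both sides of $sg=g(g^{-1}sg)$. This gives
\[
\|\pi(s)b(g)-b(g)\|\le\|b(s)\|+\|b(g^{-1}sg)\|+2\Delta\le2C+2\Delta.
\]
By \eqref{eq:gap}, $\|b(g)\|\le4M(C+\Delta)$ for every $g\in G$.

\subsection*{Finite index subgroups and quotients}
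This is the usual induction. Let $\Gamma\le G$ have finite index, and let $(\pi,b)$
be a representation and a quasi-cocycle of $\Gamma$ on $B$. Write
$G=\bigsqcup_{t\in T}\Gamma t$ with $1\in T$. For $t\in T$ and $g\in G$, write
$tg=\gamma(t,g)\,t^g$ with $\gamma(t,g)\in\Gamma$ and $t^g\in T$. On the uniformly
convex space $\ell^2(T,B)$, define
\[
(\tilde\pi(g)F)(t)=\pi(\gamma(t,g))F(t^g),\qquad \tilde b(g)(t)=b(\gamma(t,g)).
\]
Since $\gamma(t,gh)=\gamma(t,g)\gamma(t^g,h)$, the map $\tilde\pi$ is an isometric
representation of $G$, and $\tilde b$ has defect at most $|T|^{1/2}\Delta$. For
$g\in\Gamma$ we have
\[
(\tilde\pi(g)F)(1)=\pi(g)F(1),\qquad \tilde b(g)(1)=b(g).
\]

If $\Delta=0$, the induced action of $G$ has a fixed point $F$, and $F(1)$ is fixed
by $\Gamma$. This proves (a) for $\Gamma$. For (b), let $F$ be
$\tilde\pi$-invariant. Then $F(1)$ is $\pi$-invariant, hence zero, and
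$F(t)=(\tilde\pi(t)F)(1)=F(1)=0$ for all $t\in T$. So (b) for $G$ shows that
$\tilde b$ is bounded, and therefore $b$ is bounded.

Finally, both statements pass to quotients, by pulling back $\pi$ and $b$. \qed

\end{document}
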